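\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bbd}{\mathbb D}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newenvironment{pf}{\noindent{\bf Proof.~}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{A Short Proof of the Operator Valued Autoregressive Filter Theorem
in Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Geronimo and
Woerdeman on the two-variable autoregressive filter problem with operator
data. Necessity is deduced from commutation relations among four half-plane
projections, and sufficiency from one identity between reproducing kernels.
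Neither the one-variable theory nor any factorization theorem is used.
\end{abstract}

\section{Introduction}

In one variable, the numbers $c_{-n},\ldots,c_n$ are correlation coefficients
of an autoregressive filter of order $n$ precisely when their Toeplitz matrix
is positive definite. They are then Fourier coefficients of $1/|p|^2$, where
$p$ is a polynomial of degree at most $n$ with no zeros in the closed disk.
This remains true for matrix and operator data \cite{DG1}, \cite{GKW}. In two
variables, positivity of the data does not even guarantee a positive extension
\cite{Rud}. Geronimo and Woerdeman found the missing condition for scalar data
in \cite{GW1}, where it is a rank condition. In \cite{GW2} they recast it as a
commutation relation and solved the problem for operator data. Their result is
Theorem~\ref{main} below, and our purpose is to prove it simply.

One consequence, also from \cite{GW2}, is a positive extension theorem. To
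state it, fix a complex Hilbert space $\cH$ and integers $n,m\ge1$, and put
$$
R=\{0,\ldots,n\}\times\{0,\ldots,m\},\qquad
Q=\{0,\ldots,n-1\}\times\{0,\ldots,m-1\},
$$
$N=(n,m)$, $e_1=(1,0)$ and $e_2=(0,1)$. From bounded operators $c_k$ on $\cH$
we form
$$
\Gamma=(c_{k-l})_{k,l\in R},\qquad \Phi=(c_{k-l})_{k,l\in Q},\qquad
\Phi_i=(c_{k-l-e_i})_{k,l\in Q},\quad i=1,2 .
$$
An operator is called positive definite, written $>0$, if it is positive and
invertible.

\begin{thm}\label{intro}
Let $c_k$, $k\in R-R$, be such that $\Gamma>0$ and
$\Phi_1\Phi^{-1}\Phi_2^*=\Phi_2^*\Phi^{-1}\Phi_1$, and suppose that
\begin{equation}\label{corner}
c_{-n,m}=\bigl(\Phi_1\Phi^{-1}\Phi_2^*\bigr)_{(0,m-1),\,(n-1,0)} .
\end{equation}
Then the remaining $c_k$, $k\in\bbz^2$, can be chosen so that
$(c_{k-l})_{k,l\in\bbz^2}$ is a bounded positive definite operator on
$\ell^2(\bbz^2,\cH)$.
\end{thm}

The proof of Theorem~\ref{main} in \cite{GW2} applies the one-variable
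operator theorem several times in each variable. It also needs a lemma on
zeros in Cholesky factors, a two-variable stability test, the Gohberg--Heinig
inversion formula and stable factorization of operator polynomials. For scalar
data, Knese \cite{K} introduced an approach through reproducing kernels. He
derives a Christoffel--Darboux identity and deduces stability from it, refers
to \cite{GW1} for the matching of the Fourier coefficients, and proves
necessity by computing with explicit kernels. A scalar theorem for the larger
class of polynomials without zeros on a face of the bidisk is proved in
\cite{GIK}. The orthogonality relation behind the necessity part also follows
from the decomposition of the model space of an operator valued inner function
due to Ball, Sadosky and Vinnikov \cite{BSV}; see Bickel and Knese \cite{BK}.

Our proof uses only basic facts about Hilbert spaces and Hardy spaces. We take
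from \cite{K} the kernel identity \eqref{CD}, whose scalar form goes back to
\cite{GW1}, and the idea of excluding boundary zeros by their order of
vanishing. The simplification comes from two arguments that we have not found
in the literature. First, the kernel identity says that a certain operator
$\Omega$ is a coisometry, as in Aronszajn's theorem on sums of kernels
\cite{A}. A few lines show that $\Omega$ is injective, and this matches all
the Fourier coefficients at once. (Once it is known to be unitary, $\Omega$
exhibits the decomposition of \cite{BSV}, \cite{BK}.) Second, for the converse
we observe that the projections onto two opposite quadrants commute, because
the projections onto the half-planes that define them do. That half-plane
projections commute when the density has an outer factor is familiar in
prediction theory \cite{C}; here that fact is applied to two factors at once.

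Section 2 contains the statement of the filter theorem, three elementary
preliminaries, and the proofs of both theorems. The Nehari problem, which is
the second topic of \cite{GW2}, is not discussed.

\section{The operator valued filter problem}

Let $\bbd$ be the open unit disk, $\bbt$ the unit circle, and $B(\cH)$ the
algebra of bounded operators on $\cH$. We write $\zeta=(z,w)$ and
$\zeta^k=z^iw^j$ for $k=(i,j)$. The {\it support} of a function on $\bbt^2$ is
the set of indices of its nonzero Fourier coefficients. A $B(\cH)$-valued
polynomial $p$ is {\it stable} if its values on $\overline\bbd^2$ are
invertible. In that case $p^{-1}$ is analytic near $\overline\bbd^2$, so it is
supported in $\{i\ge0,\ j\ge0\}$ and has an absolutely convergent Fourier
series.

\begin{thm}[Geronimo and Woerdeman \cite{GW2}]\label{main}
Let $c_k\in B(\cH)$ be given for
$k\in\Lambda:=(R-R)\setminus\{(\pm n,\pm m)\}$, where the signs are
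independent. One can find stable polynomials
$$
p(\zeta)=\sum_{k\in R}p_k\zeta^k,\qquad r(\zeta)=\sum_{k\in R}r_k\zeta^k,
\qquad p_0>0,\quad r_0>0,
$$
and operators $c_k$, $k\notin\Lambda$, with
\begin{equation}\label{f}
p(\zeta)^{*-1}p(\zeta)^{-1}=\sum_{k\in\bbz^2}c_k\zeta^k
=r(\zeta)^{-1}r(\zeta)^{*-1},\qquad \zeta\in\bbt^2,
\end{equation}
if and only if $\Phi$ is invertible and
\begin{itemize}
\item[(i)] $\Phi_1\Phi^{-1}\Phi_2^*=\Phi_2^*\Phi^{-1}\Phi_1$;
\item[(ii)] with $c_{-n,m}=c_{n,-m}^*$ defined by \eqref{corner}, both
$(c_{k-l})_{k,l\in R\setminus\{N\}}$ and $(c_{k-l})_{k,l\in R\setminus\{0\}}$
are positive definite.
\end{itemize}
In that case exactly one choice of $c_N$ leads to $p_N=0$. With
$R'=R\setminus\{0,N\}$, it is
\begin{equation}\label{central}
c_N=\row(c_{N-l})_{l\in R'}\,\bigl[(c_{k-l})_{k,l\in R'}\bigr]^{-1}
\col(c_k)_{k\in R'} .
\end{equation}
\end{thm}

Written out, \eqref{corner} reads
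$$
c_{-n,m}=\row(c_{(-1,m-1)-l})_{l\in Q}\;\Phi^{-1}\col(c_{k+(1-n,1)})_{k\in Q}.
$$
The arXiv version of \cite{GW2} misprints the indices in the last factor. The
value above is the one used in the proof there (see equation (2.11) of that
paper), and we shall see that \eqref{f} forces it.

We begin with the standard $3\times3$ completion; see, e.g., \cite{DG2}.

\begin{proposition}\label{3x3}
Suppose that the upper left and lower right $2\times2$ blocks of
$$
M=\begin{pmatrix}A&B^*&Z^*\\ B&G&D^*\\ Z&D&A'\end{pmatrix}
$$
are positive definite. Then $Z=DG^{-1}B$ is the unique choice of $Z$ for which
$M>0$ and $(M^{-1})_{31}=0$.
\end{proposition}

\begin{pf}
The Schur complement $S$ of $G$ in $M$ is a selfadjoint $2\times2$ matrix with
positive definite diagonal entries and lower left entry $Z-DG^{-1}B$. We have
$M>0$ if and only if $S>0$, and then $S^{-1}$ consists of the corner entries
of $M^{-1}$. Finally, $S^{-1}$ is diagonal exactly when $S$ is.
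\end{pf}

Next we express (i) and \eqref{corner} geometrically. When $\Gamma>0$, let $Y$
be the Hilbert space of polynomials $u=\sum_{k\in R}u_k\zeta^k$, $u_k\in\cH$,
with inner product
$$
\langle u,v\rangle=\sum_{k,l\in R}\langle c_{k-l}u_l,v_k\rangle_{\cH}.
$$
Multiplication by $z$ or by $w$ preserves inner products as long as the result
stays in $Y$. Let $X\subset Y$ consist of the polynomials supported in $Q$,
and write $P_M$ for the orthogonal projection onto a closed subspace $M$.

\begin{lemma}\label{geom}
Let $\Gamma>0$. Then {\rm(i)} and \eqref{corner} both hold if and only if
\begin{equation}\label{orth}
\langle zx,wy\rangle=\langle P_Xzx,P_Xwy\rangle
=\langle P_{zwX}zx,P_{zwX}wy\rangle,\qquad x,y\in X .
\end{equation}
\end{lemma}

\begin{pf}
Identify elements of $X$ with their columns of coefficients. Then
$$
\begin{array}{ll}
P_Xzx=\Phi^{-1}\Phi_1x,\qquad & P_{zwX}zx=zw\,\Phi^{-1}\Phi_2^*x,\\[2pt]
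P_Xwy=\Phi^{-1}\Phi_2y, & P_{zwX}wy=zw\,\Phi^{-1}\Phi_1^*y .
\end{array}
$$
So with $\Psi=(c_{k-l-e_1+e_2})_{k,l\in Q}$, condition \eqref{orth} says that
\begin{equation}\label{Psi}
\Psi=\Phi_2^*\Phi^{-1}\Phi_1=\Phi_1\Phi^{-1}\Phi_2^* .
\end{equation}
This implies (i) and \eqref{corner}.

Conversely, if $l+e_1\in Q$, then column $l$ of $\Phi_1$ is column $l+e_1$ of
$\Phi$. Hence column $l$ of $\Phi_2^*\Phi^{-1}\Phi_1$ is column $l+e_1$ of
$\Phi_2^*$, which is column $l$ of $\Psi$. In the same way,
$\Phi_2^*\Phi^{-1}\Phi_1$ agrees with $\Psi$ in row $k$ if $k+e_2\in Q$, and
$\Phi_1\Phi^{-1}\Phi_2^*$ agrees with $\Psi$ in row $k$ if $k-e_1\in Q$ and in
column $l$ if $l-e_2\in Q$. Under (i), this proves \eqref{Psi} in every entry
except $k=(0,m-1)$, $l=(n-1,0)$. That entry is \eqref{corner}.
\end{pf}

The last preliminary is a uniform version of an argument in
\cite[Section 3]{K}.

\begin{lemma}\label{lip}
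Let $A$ be a polynomial whose coefficients are bounded operators from a Hilbert
space into $\cH$. If $AA^*\ge\gamma(1-|z|^2)I$ on $\overline\bbd^2$ for some
$\gamma>0$, then $AA^*\ge\delta^2I$ on $\overline\bbd^2$ for some $\delta>0$.
The same holds with $w$ in place of $z$.
\end{lemma}

\begin{pf}
Let $L$ be a Lipschitz constant for $A$ on $\overline\bbd^2$. For $\|h\|=1$
and $0<\varepsilon<1$,
$$
\|A(z,w)^*h\|\ge\|A((1-\varepsilon)z,w)^*h\|-L\varepsilon
\ge\sqrt{\gamma\varepsilon}-L\varepsilon .
$$
The right side is positive for small $\varepsilon$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}.}
Assume (i) and (ii), and choose any $c_N=c_{-N}^*$ for which $\Gamma>0$. By
Proposition~\ref{3x3}, \eqref{central} is one such choice. Lemma~\ref{geom}
gives \eqref{orth}. Define polynomials $p,q,r$ by
\begin{equation}\label{pq}
p_k=(\Gamma^{-1})_{k0}\,[(\Gamma^{-1})_{00}]^{-1/2},\quad
q_k=(\Gamma^{-1})_{kN}\,[(\Gamma^{-1})_{NN}]^{-1/2},\quad
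r_k=q_{N-k}^*
\end{equation}
for $k\in R$. Then $p_0>0$, $r_0>0$, and $q=\zeta^Nr^*$ on $\bbt^2$. Since
$\langle ph,u\rangle=\langle p_0^{-1}h,u_0\rangle_\cH$ for $u\in Y$, the map
$h\mapsto ph$ is an isometry of $\cH$ onto the orthogonal complement of
$\{u:u_0=0\}=zX+wX+zwX$. Likewise $h\mapsto qh$ is an isometry onto the
orthogonal complement of $\{u:u_N=0\}=X+zX+wX$.

\medskip
\noindent{\it Step 1: a kernel identity.} Put
$$
\begin{array}{ll}
E=(X+zX)\ominus X,\qquad & E'=(X+zX)\ominus zX,\\[2pt]
F=(X+wX)\ominus X, & F'=(X+wX)\ominus wX .
\end{array}
$$
We have $E=(I-P_X)zX$ and $F=(I-P_X)wX$, and also $zF'=(I-P_{zwX})zX$ and
$wE'=(I-P_{zwX})wX$. So \eqref{orth} says that $E\perp F$ and $zF'\perp wE'$.
Therefore
\begin{equation}\label{dec}
Y=X\oplus E\oplus F\oplus q\cH=zwX\oplus wE'\oplus zF'\oplus p\cH .
\end{equation}

For a closed subspace $M\subset Y$, let $V_M(\zeta):M\to\cH$ be evaluation at
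$\zeta$. This is an operator polynomial in $\zeta$. The reproducing kernel of
$M$ is $K_M=V_M(\zeta)V_M(\zeta')^*$, where $\zeta'=(z',w')$. Kernels add over
orthogonal sums, and multiplying a subspace by $z$ or $w$ multiplies its kernel
by $s=z\overline{z'}$ or $t=w\overline{w'}$, respectively. Thus
\begin{equation}\label{EF}
K_{E'}=K_E+(1-s)K_X,\qquad K_{F'}=K_F+(1-t)K_X ,
\end{equation}
and \eqref{dec} gives
$$
K_X+K_E+K_F+q(\zeta)q(\zeta')^*=stK_X+tK_{E'}+sK_{F'}+p(\zeta)p(\zeta')^* .
$$
Substituting \eqref{EF}, we obtain
\begin{equation}\label{CD}
p(\zeta)p(\zeta')^*=(1-s)(1-t)K_X+(1-t)K_E+(1-s)K_F+q(\zeta)q(\zeta')^* .
\end{equation}

\medskip
\noindent{\it Step 2: stability.} Take $\zeta'=\zeta\in\overline\bbd^2$. The
space $X$ contains the constants, whose kernel is $c_0^{-1}$, so
$K_X\ge c_0^{-1}$. By \eqref{EF} and \eqref{CD},
$$
V_{E'}V_{E'}^*=K_{E'}\ge(1-|z|^2)c_0^{-1},\qquad pp^*\ge(1-|w|^2)K_{E'} .
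$$
Lemma~\ref{lip}, applied first to $V_{E'}$ and then to $p$, yields
$pp^*\ge\delta^2I$ on $\overline\bbd^2$ with $\delta>0$. The set of points of
$\overline\bbd^2$ at which $p$ is invertible contains $0$ and is relatively
open. It is also closed, because $\|p^{-1}\|\le1/\delta$ on it. Hence $p$ is
stable.

The reflection $\zeta^kh\mapsto\zeta^{N-k}h$ is unitary from $Y$ onto the
space built from the data $(c_{-k})$. It interchanges $X$ with $zwX$ and $zX$
with $wX$, so these data satisfy \eqref{orth} as well. For them, the role of
$p$ is played by $\sum_kq_{N-k}\zeta^k=r(\bar z,\bar w)^*$. Hence $r$ is
stable too. For $\zeta'=\zeta\in\bbt^2$, identity \eqref{CD} reads
$pp^*=qq^*=r^*r$, and we may put
$$
f=p^{*-1}p^{-1}=r^{-1}r^{*-1}\quad\text{on }\bbt^2 .
$$

\medskip
\noindent{\it Step 3: the Fourier coefficients of $f$.} Let $H^2$ be the
$\cH$-valued Hardy space of the bidisk. Define
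$\Omega:X\oplus\ell^2(\mathbb N_0,E)\oplus\ell^2(\mathbb N_0,F)\oplus H^2\to H^2$
by
$$
\Omega\bigl(x,(a_i),(b_j),g\bigr)=p^{-1}(x+a+b+qg),\qquad
a=\sum_{i\ge0}z^ia_i,\quad b=\sum_{j\ge0}w^jb_j .
$$
Elements of $Y$ have bounded degree, and the norm of $Y$ is equivalent to that
of $H^2$. Hence
\begin{equation}\label{bound}
\Bigl\|\sum_{i\ge0}z^ia_i\Bigr\|_{H^2}^2\le C\sum_{i\ge0}\|a_i\|^2 .
\end{equation}
The same estimate holds for $b$, so $\Omega$ is bounded. We claim that it is
unitary.

Let $V(\zeta):H^2\to\cH$ be evaluation at $\zeta\in\bbd^2$. Summing geometric
series and using \eqref{CD}, we get
\begin{align*}
V(\zeta)\Omega\Omega^*V(\zeta')^*
&=p(\zeta)^{-1}\Bigl[K_X+\frac{K_E}{1-s}+\frac{K_F}{1-t}
+\frac{q(\zeta)q(\zeta')^*}{(1-s)(1-t)}\Bigr]p(\zeta')^{*-1}\\
&=\frac{I}{(1-s)(1-t)}=V(\zeta)V(\zeta')^* .
\end{align*}
The ranges of the operators $V(\zeta')^*$ span a dense subspace of $H^2$, so
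$\Omega\Omega^*=I$.

To see that $\Omega$ is injective, suppose that $x+a+b+qg=0$. Note that $a$
has degree less than $m$ in $w$, and $b$ has degree less than $n$ in $z$. So
$qg$ is supported in $\{i<n\text{ or }j<m\}$. On $\bbt^2$ the function
$q^{-1}=\zeta^{-N}r^{*-1}$ is supported in $\{i\le-n,\ j\le-m\}$. Thus $g$ is
supported in $\{i<0\text{ or }j<0\}$, and since $g\in H^2$ we have $g=0$.

Now $a=-x-b$ has degree less than $n$ in $z$, so $a\in X$. The tails
$x_\nu=\sum_{i\ge\nu}z^{i-\nu}a_i\in H^2$ satisfy $x_0=a$ and
$zx_{\nu+1}=x_\nu-a_\nu$. By induction they all lie in $X$. As
$a_\nu\perp X$, it follows that
$$
\|x_{\nu+1}\|^2=\|x_\nu\|^2+\|a_\nu\|^2 .
$$
But $x_\nu\to0$ by \eqref{bound}, so every $a_\nu$ vanishes. The same argument
in $w$ shows that every $b_\nu$ vanishes, and then $x=0$. This proves the
claim.

By \eqref{dec}, each $u\in Y$ is an orthogonal sum $x+a_0+b_0+qh$ with
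$h\in\cH$. Since $\Omega$ is isometric,
$$
\langle u,u\rangle=\|p^{-1}u\|_{H^2}^2=\int_{\bbt^2}\langle fu,u\rangle_\cH\,d\sigma,
$$
where $\sigma$ is normalized Lebesgue measure. By polarization,
$c_{k-l}=\hat f(k-l)$ for all $k,l\in R$. This proves \eqref{f}.

\medskip
\noindent{\it The converse.} Suppose that $p$ and $r$ are stable and that
\eqref{f} holds, and call the common value $f$. Let $L^2(f)$ be
$L^2(\bbt^2,\cH)$ with the equivalent inner product
$\int\langle fu,v\rangle_\cH\,d\sigma$. Then $\Gamma>0$, and $Y$ is a subspace
of $L^2(f)$. For $S\subset\bbz^2$, let $P_S$ be the orthogonal projection of
$L^2(f)$ onto the functions supported in $S$.

Multiplication by $p$ is unitary from the unweighted $L^2$ onto $L^2(f)$. Both
$p$ and $p^{-1}$ preserve the property of being supported in $\{i\ge0\}$, and
likewise for $\{j\ge0\}$. So this unitary carries the two Fourier projections
for these half-planes to $P_{i\ge0}$ and $P_{j\ge0}$, which therefore commute.
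Using $r^*$ in place of $p$, we find that $P_{i<n}$ and $P_{j<m}$ commute.
Moreover, the range of $I-P_{i\ge0}$ consists of the functions $pu$ with $u$
supported in $\{i<0\}$, and these are supported in $\{i<n\}$. Thus
$I-P_{i\ge0}\le P_{i<n}$, so $P_{i\ge0}$ commutes with $P_{i<n}$. Similarly,
$P_{j\ge0}$ commutes with $P_{j<m}$. In summary,
$$
\text{each of }\ P_{i\ge0},\ P_{j<m}\ \text{ commutes with each of }\
P_{i<n},\ P_{j\ge0}.
$$
A projection that leaves two closed subspaces invariant leaves their
intersection invariant, and so commutes with the projection onto it. Applying
this twice, we see that $P_S$ and $P_T$ commute, where
$$
S=\{i\ge0,\ j<m\},\qquad T=\{i<n,\ j\ge0\}.
$$
As $S\cap T=Q$, we get $P_TP_S=P_X$. That is,
$$
\langle u,v\rangle=\langle P_Xu,P_Xv\rangle
\quad\text{for $u$ supported in $S$ and $v$ supported in $T$.}
$$
For $x,y\in X$ this applies to the pair $(u,v)=(zx,wy)$. It also applies to
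$(w^{-1}x,z^{-1}y)$, which the unitary operator of multiplication by $zw$
carries to $(zx,wy)$. These two cases give \eqref{orth}. By Lemma~\ref{geom},
(i) holds and the coefficient $c_{-n,m}$ of $f$ is given by \eqref{corner}.
Hence $\Phi$ and the two matrices in (ii) are principal submatrices of
$\Gamma$, and they are positive definite.

\medskip
\noindent{\it The last assertion.} For any solution of \eqref{f}, the function
$fp=p^{*-1}$ is supported in $\{i\le0,\ j\le0\}$ and has constant term
$p_0^{-1}$. Comparing the coefficients indexed by $R$ gives
$p_k=(\Gamma^{-1})_{k0}\,p_0^{-1}$. So $p_N=0$ if and only if
$(\Gamma^{-1})_{N0}=0$. By Proposition~\ref{3x3} this is equivalent to
\eqref{central}, and we showed above that this value of $c_N$ does give a
solution. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{intro}.} Steps 1--3 apply to the given
$\Gamma$. They produce a continuous function $f>0$ on $\bbt^2$ with
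$\hat f(k)=c_k$ for $k\in R-R$. The matrix $(\hat f(k-l))_{k,l\in\bbz^2}$
represents multiplication by $f$, which is bounded and positive definite.
\hfill$\Box$

\end{document}
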